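\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sign}{\operatorname{Sign}}

\title{The global rigid limit of the Painlev\'e problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rod slipping on a rough surface is the standard example in which rigid body mechanics with Coulomb friction has no solution, or has several. The accepted remedy is to make the contact compliant and then let the compliance vanish. So far this limit has been understood only near isolated events, and it has not been known whether it selects one motion of the rod.

In this paper, we prove that on a level surface it does, for every coefficient of friction, every moment of inertia and every positive contact damping. Start the rod in forward slip, at any consistent state off a single curve, the Painlev\'e canard. Then the compliant solutions converge to a unique, explicitly described rigid motion for as long as the rod has not become horizontal. The motion may include sticking, lift-off, collisions, chatter and dynamic jam. On the canard, uniqueness fails. For general initial states, including the inconsistent ones, the same convergence holds until one of three exact coincidences occurs. We also prove that the surface must be level: on an arbitrarily slight slope, with high friction and weak damping, there is an open set of initial states for which the rigid limit does not exist.
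\end{abstract}

\section{Introduction}

Painlev\'e \cite{P1,P2} observed that the laws of rigid body mechanics and of Coulomb friction can contradict each other. When a rod slips on a surface whose coefficient of friction $\mu$ exceeds a value $\mu_P$, some states admit no continuation (they are \emph{inconsistent}) and others admit more than one (they are \emph{indeterminate}). Lecornu \cite{L} proposed to escape from inconsistency by a jump in velocity, now called \emph{impact without collision} (IWC). Stewart \cite{S} proved that solutions exist once such jumps are allowed. Uniqueness is much less well understood. For analytic data it is known without friction \cite{B}, and with friction for point particles \cite{BB,CB}, which have no Painlev\'e paradox; see the survey \cite{BC}.

G\'enot and Brogliato \cite{GB} showed that the difficulty cannot be avoided by starting from a consistent state. If $\mu$ exceeds a second value $\mu_C$, an open set of slipping motions runs in finite time into a singular point $P$, with unbounded contact force. This is \emph{dynamic jam}. One orbit $\gamma^s$ separates the motions that jam from those that lift off.

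The usual way to decide what the rod does is to replace the rigid contact by a spring and a damper, with stiffness $\eps^{-2}$, and to let $\eps\to0$ \cite{DY,Z}. Hogan and Kristiansen \cite{HK} derived IWC rigorously in this way. Kristiansen and Hogan \cite{KH} proved that $\gamma^s$ persists as a canard. Nordmark, V\'arkonyi and Champneys \cite{NVC} used matched asymptotics to predict that jam with unbounded force is followed by an IWC; their local analysis leaves open whether this impact stops the tip. Cheesman, Hogan and Kristiansen \cite{CHK} studied the entry into the inconsistent region in three dimensions. Each of these results concerns one event.

The question behind this work is global: \emph{does vanishing compliance determine the motion?} It is the question of determinacy and uniform resolvability in the review of Champneys and V\'arkonyi \cite[Questions 1 and 3]{CV}, who single out two obstacles. One is jam. The other is \emph{reverse chatter}, in which infinitely many growing bounces emerge from sustained contact. Nordmark, Dankowicz and Champneys \cite{NDC} discovered that friction can drive reverse chatter, and concluded from a compliant model that it can leave the forward motion ambiguous.

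In this paper, we answer the question for the classical problem. On a level surface the compliant solutions converge to a unique rigid motion, unless and until that motion meets one of three explicit coincidences (Theorem~\ref{thm1}). If the rod starts in forward slip, the only coincidence that can ever occur is that it starts on the canard (Theorem~\ref{thm2}). On an inclined surface, however slight the slope, the limit can fail to exist on an open set of initial states (Theorem~\ref{thm3}). The mechanism in this last result is that of \cite{NDC}. We add a proof of non-convergence for the rod itself, which shows that the first two theorems do not survive a small tilt.

We do not follow the compliant solutions event by event, since there can be infinitely many events and they need not be transversal. Instead we pass to the limit by compactness and prove that the limit cannot branch. Three facts make this possible. First, the contact dissipates energy, so the total impulse is controlled by the free acceleration of the tip. Second, on a level surface the centripetal acceleration pushes a sticking tip in the direction in which collisions lose normal speed. This excludes reverse chatter. (The idea of combining an energy estimate with analyticity for this purpose comes from the frictionless theory \cite{B}.) Third, an indefinite quadratic form increases during the whole passage through $P$, which decides the outcome of jam without any blowup.

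Section~\ref{sec2} sets up the problem and its impact law, and Section~\ref{sec3} states the results. They are proved in Sections~\ref{sec4} to~\ref{sec6} and discussed in Section~\ref{sec7}. One technical lemma is proved in Appendix~\ref{app}.

\section{The classical Painlev\'e problem}\label{sec2}

We use the dimensionless variables of \cite{KH}. The rod makes an angle $\theta\in(0,\pi)$ with the surface and has angular velocity $\phi$. Its tip is at height $y$ and has tangential and normal velocities $v$ and $w$. The contact force has normal component $N\ge0$ and tangential component $f$. The state is $z=(\theta,\phi,v,y,w)$, and
\begin{equation}\label{eom}
\begin{gathered}
\dot\theta=\phi,\qquad \dot y=w,\qquad \dot\phi=-\alpha(N\cos\theta+f\sin\theta),\\
\dot v=a+BN+Af,\qquad \dot w=b+CN+Bf,
\end{gathered}
\end{equation}
where
\begin{gather*}
a=\beta-\phi^2\cos\theta,\qquad b=-1+\phi^2\sin\theta,\\
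A=1+\alpha\sin^2\theta,\qquad B=\alpha\sin\theta\cos\theta,\qquad C=1+\alpha\cos^2\theta .
\end{gather*}
Here $\alpha>0$ is the inverse moment of inertia, with $\alpha=3$ for a uniform rod, and $\beta\ge0$ is the slope of the surface. The classical problem has $\beta=0$. Coulomb's law is
\begin{equation}\label{coul}
|f|\le\mu N,\qquad fv=-\mu N|v| .
\end{equation}
While $\pm v>0$ we have $\dot v=a+q_\pm N$, $\dot w=b+p_\pm N$ and $\dot\phi=c_\pm N$, with
\[
q_\pm=B\mp\mu A,\qquad p_\pm=C\mp\mu B,\qquad c_\pm=-\alpha(\cos\theta\mp\mu\sin\theta).
\]
We put $p_0=C-B^2/A=(1+\alpha)/A$ and note that
\begin{equation}\label{ident}
p_\pm-p_0=(B/A)\,q_\pm,\qquad c_+\cos\theta=1-p_+ .
\end{equation}
The center of mass has velocity $U=v+\phi\sin\theta$, $W=w+\phi\cos\theta$, and the angular momentum about the tip is $L=(1+\alpha^{-1})\phi+v\sin\theta+w\cos\theta$. They satisfy
\begin{equation}\label{UWL}
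\dot U=\beta+f,\qquad \dot W=N-1,\qquad \dot L=\beta\sin\theta-\cos\theta+\phi(v\cos\theta-w\sin\theta).
\end{equation}
For $\beta=0$ the problem has the \emph{mirror symmetry} $(\theta,\phi,v,f)\mapsto(\pi-\theta,-\phi,-v,-f)$. We use it freely to assume $\theta\le\pi/2$, so that $B\ge0$ and $p_-,q_->0$. The letters $k$ and $K$ denote positive constants that do not depend on $\eps$.

\subsection{Constraint-based method}

A \emph{contact state} is a state with $y=w=0$. We call it \emph{regular} if $v=0$, or if $\pm v>0$ and $p_\pm>0$. Otherwise we call it \emph{paradoxical}. It is \emph{inconsistent} if $\pm v>0$, $p_\pm<0$ and $b<0$. Paradoxical states exist when $\mu\ge\mu_P=2\sqrt{1+\alpha}/\alpha$. Up to the mirror symmetry they are the contact states with $v>0$ and $\theta\in[\theta_1,\theta_2]\subset(0,\pi/2)$, where $\tan\theta_{1,2}$ are the roots of $x^2-\mu\alpha x+1+\alpha$. On this interval $q_+<0<c_+$, by \eqref{ident}.

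In the region $v>0$, $b<0<p_+$, the constraint $y\equiv0$ gives $N=-b/p_+$. We refer to the resulting planar system $\dot\theta=\phi$, $\dot\phi=c_+N$ as \emph{rigid slip}. Differentiation of $b+p_+N=0$ gives
\begin{equation}\label{F}
p_+\dot N=F,\qquad F:=\phi\,m(\theta)N-\phi^3\cos\theta,\qquad m:=-\partial_\theta p_+-2c_+\sin\theta .
\end{equation}
Let $P$ be the point $(\theta,\phi)=(\theta_1,\phi_1)$ with $\phi_1=(\sin\theta_1)^{-1/2}$, at which $b=p_+=0$. A direct computation gives $m(\theta_1)=(1+\alpha-3\tan^2\theta_1)/\tan\theta_1$. Hence $m(\theta_1)>0$ exactly when $\mu>\mu_C=2\mu_P/\sqrt3$.

\begin{proposition}[\cite{GB}, {\cite[Proposition 1]{KH}}]\label{propGB}
Rigid slip can reach $P$ only if $\mu>\mu_C$. In that case $P$ is a stable node of the vector field multiplied by $p_+$, with weak direction $\theta=\theta_1$. One orbit $\gamma^s$ of rigid slip arrives at $P$ along the strong direction. Near $P$, the orbits on one side of $\gamma^s$ reach $b=0$ while $p_+>0$. Those on the other side reach $P$ tangent to $\theta=\theta_1$, and therefore with $N\to\infty$.
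\end{proposition}

\begin{proof}
For $\mu>\mu_C$ see the references. If $\mu_P\le\mu\le\mu_C$, then $\phi m\le Kp_+$ along an orbit approaching $P$. Indeed, either $m(\theta_1)<0$, or $m(\theta_1)=0$ and the zero of $p_+$ is simple. So $\dot N\le KN-k/p_+$. Since $\int dt/p_+$ diverges at the arrival time, $N$ would become negative.
\end{proof}

A \emph{jam} is an arrival at $P$ by rigid slip, not along $\gamma^s$, with the limit of $v$ positive. We use the same word for its mirror image.

\subsection{Compliance-based method}

As in \cite{DY,HK}, we fix a damping coefficient $\delta>0$ and set
\begin{equation}\label{law}
N=\eps^{-2}\max\{-y-\delta\eps w,\,0\}\quad\text{for } y<0,\qquad N=0\quad\text{for } y\ge0 .
\end{equation}
A \emph{compliant solution} is a locally Lipschitz function $z_\eps$ that satisfies \eqref{eom}, \eqref{coul} and \eqref{law} almost everywhere, for some measurable $f$. Such solutions exist by Filippov's theory \cite{Fi}. Our results apply to all of them.

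Let $\eta=\eps^{-1}\max\{-y,0\}$, so that $\eta^2/2$ is the energy in the spring. From \eqref{law} we obtain, almost everywhere,
\begin{equation}\label{diss}
Nw+\eta\dot\eta\le0,\qquad N\ge\eps^{-1}\eta+\delta\dot\eta .
\end{equation}
The total energy $E=\frac12(U^2+W^2+\phi^2/\alpha+\eta^2)+y+\sin\theta$ therefore satisfies
\begin{equation}\label{energy}
\dot E=\beta U+fv+Nw+\eta\dot\eta\le\beta U .
\end{equation}
We say that a family of compliant solutions \emph{starts at} a state $z_0$ with $y_0\ge0$ if $z_\eps(0)\to z_0$ and $\eta_\eps(0)\to0$ as $\eps\to0$. This includes the case $z_\eps(0)=z_0$.

\subsection{The impact law}\label{secimp}

Fix $\theta$ and an incoming velocity $(v^-,w^-)$. Following Routh \cite{R,K}, we describe the velocity during an impact as a function $(\bar v,\bar w)(I)$ of the normal impulse $I\ge0$:
\[
\frac{d\bar v}{dI}=B+Ag,\qquad \frac{d\bar w}{dI}=C+Bg,\qquad g\in-\mu\Sign\bar v,
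\]
where $\Sign 0=[-1,1]$. This path is unique and depends continuously on $(\theta,v^-,w^-)$. For $B\ge0$ it has direction $(q_\pm,p_\pm)$ while $\pm\bar v>0$. From $\bar v=0$ it continues with direction $(0,p_0)$ if $q_+\le0$, and with direction $(q_+,p_+)$ if $q_+>0$. So $\bar w$ consists of at most two linear pieces. By \eqref{ident}, all its slopes are positive, except for a first piece with $\bar v>0$ and $p_+\le0$. Such a piece ends at $I_1=v^-/|q_+|$. We write $G(I)=\int_0^I\bar w$.

The compression $\zeta$ of the spring and the impulse obey the Lipschitz system
\begin{equation}\label{imp}
\zeta'=-\bar w(I),\qquad I'=\max\{\zeta-\delta\bar w(I),\,0\},\qquad(\zeta,I)(0)=(\zeta_0,0).
\end{equation}
Suppose that $\zeta_0\ge0\ge w^-$ and $(\zeta_0,w^-)\neq(0,0)$. While $\bar w\le0$, the compression does not decrease and $I'\ge\zeta>0$ at positive times. So $\bar w(I)$ becomes positive in finite time. From then on it does not decrease, and $\zeta$ returns to zero transversally, with a final impulse $I^+$. We call $(v^+,w^+)=(\bar v,\bar w)(I^+)$ the \emph{exit velocity}. It has $w^+>0$ and depends continuously on all data, including $\delta\ge0$. For $\zeta_0=0$ and $w^-<0$ we denote it by $\mathcal R_\theta(v^-,w^-)$. This map is positively homogeneous of degree one.

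If $w^-=0$, $v^->0$ and $p_+<0$, then on the first piece \eqref{imp} is the saddle
\begin{equation}\label{saddle}
\zeta'=|p_+|I,\qquad I'=\zeta+\delta|p_+|I .
\end{equation}
We define $\mathcal R_\theta(v^-,0)$ as the exit velocity along its unstable manifold in $I>0$. This is the IWC of \cite{HK}.

\section{Main Results}\label{sec3}

Rigid motions will be right-continuous functions of locally bounded variation, with $z(0-)=z_0$. A \emph{collision} is a time $t$ with $y(t)=0$ and $w(t-)<0$. An initial state is \emph{admissible} if $\theta\in(0,\pi)$, $y\ge0$, and it is either not paradoxical or inconsistent.

\begin{theorem}\label{thm1}
Let $\beta=0$, let $\alpha,\mu,\delta>0$, and let $z_0$ be admissible. There are a time $T_*\in(0,\infty]$ and a rigid motion $z$ on $[0,T_*)$ such that every family of compliant solutions starting at $z_0$ satisfies
\[
z_\eps(t)\to z(t)\qquad\text{as }\eps\to0
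\]
at every $t<T_*$ at which $z$ is continuous. The functions $\theta$, $y$ and $L$ are continuous, and $z$ obeys the following rules.
\begin{itemize}
\item[(R1)] While $y>0$ the rod is in free flight, with $N=f=0$.
\item[(R2)] At a collision, and at an inconsistent initial state, $(v,w)$ jumps to $\mathcal R_\theta(v,w)$.
\item[(R3)] From a regular contact state the tip lifts off if free flight from this state would have $b>0$ for small positive times. Otherwise it stays on the surface for a positive time, with the forces determined by \eqref{coul} and $\dot w=0$.
\item[(R4)] At a jam, $v$ jumps to $0$, $w$ remains $0$, and $|\phi|$ increases by $\alpha|v|\sin\theta_1/(1+\alpha)$. The tip then lifts off.
\end{itemize}
There are no other jumps. If $T_*<\infty$, then either the rod becomes horizontal at time $T_*$, or one of the following occurs at that time, up to the mirror symmetry.
\begin{itemize}
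\item[(C1)] A free flight touches the surface with $w=0$, at a paradoxical state with $b\ge0$.
\item[(C2)] Infinitely many collisions accumulate exactly at $P$, with $v>0$.
\item[(C3)] Rigid slip reaches $P$ along $\gamma^s$, with $v>0$.
\end{itemize}
\end{theorem}

For a rod that is pushed along the surface, as in \cite{GB,KH}, we can say exactly when these coincidences occur.

\begin{theorem}\label{thm2}
Let $\beta=0$ and $\alpha,\mu,\delta>0$. Let $z_0$ be a contact state with $\theta\in(0,\pi/2)$, $v>0$ and $b<0<p_+$. Call $z_0$ a \emph{canard state} if $\mu>\mu_C$, its point $(\theta,\phi)$ lies on $\gamma^s$, and the rigid slip from $z_0$ has $v>0$ up to and including its arrival at $P$.
\begin{itemize}
\item[(i)] If $z_0$ is not a canard state, none of (C1)--(C3) ever occurs. The compliant solutions converge to the rigid motion of Theorem~\ref{thm1} until the rod becomes horizontal, and for all time if it never does. This motion contains at most one jam.
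\item[(ii)] If $z_0$ is a canard state, there are two sequences of compliant solutions starting at $z_0$ whose limits differ immediately after the arrival at $P$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm3}
Let $\alpha>0$, $\mu>\mu_P$ and $\beta>0$. There is a $\delta_0>0$ with the following property. For every $\delta\in(0,\delta_0)$ there is a set $\mathcal U$, open in $\{y\ge0\}$ and containing states of rigid slip, such that for every $z_0\in\mathcal U$ the compliant solutions with $z_\eps(0)=z_0$ have uncountably many different limits along sequences $\eps\to0$.
\end{theorem}

\begin{remark}
Theorems~\ref{thm1} and~\ref{thm2} assume no transversality of the events along the motion and place no bound on their number. They allow the initial state to depend on $\eps$ in an arbitrary way, so the selected motion is also stable under small errors in the data. In Theorem~\ref{thm3} the initial state is fixed and only the stiffness varies.
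\end{remark}

\section{Proof of Theorem~\ref{thm1}}\label{sec4}

We take $\beta=0$, but record which steps hold for every $\beta$, since Section~\ref{sec6} needs them.

\subsection{Limit motions}\label{seclim}

This subsection holds for every $\beta$. Let $z_n$ be compliant solutions with $\eps_n\to0$ that start at $z_0$, and put $\Lambda_n(t)=\int_0^tN_n$. By \eqref{energy}, $z_n$ and $\eta_n$ are bounded on bounded time intervals. By \eqref{UWL}, so is $\Lambda_n(t)=W_n(t)-W_n(0)+t$. Hence $\theta_n$, $y_n$ and $L_n$ are uniformly Lipschitz, and
\begin{equation}\label{osc}
|z_n(t')-z_n(t)|\le K\bigl(t'-t+\Lambda_n(t')-\Lambda_n(t)\bigr)\qquad(t<t').
\end{equation}
The second inequality in \eqref{diss} gives $\int\eta_n\,dt=O(\eps_n)$. By Helly's theorem we may pass to a subsequence along which $(z_n,\Lambda_n)$ converges pointwise and $\eta_n\to0$ almost everywhere. Let $(z,\Lambda)$ be the right-continuous version of the limit, with $z(0-)=z_0$ and $\Lambda(0-)=0$. We call $z$ a \emph{limit motion}.

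A limit motion has $y\ge0$, has $\theta$, $y$ and $L$ Lipschitz, and satisfies (R1). Since $d\Lambda=dW+dt$, the functions $z$ and $\Lambda$ jump at the same times. By \eqref{osc}, $z_n\to z$ at every continuity point, and uniformly on compact intervals without jumps. If $v_n>0$ throughout an open interval, then on that interval
\begin{equation}\label{meas}
dw=b\,dt+p_+\,d\Lambda,\qquad d\phi=c_+\,d\Lambda .
\end{equation}
By \eqref{osc}, this applies just before $t_0$ if $v(t_0-)>0$, and just after $t_0$ if $v(t_0)>0$.

For each $t_0\ge0$ a diagonal argument gives times $t_n^-\le t_0<t_n^+$ that tend to $t_0$ and satisfy
\begin{equation}\label{tpm}
z_n(t_n^-)\to z(t_0-),\qquad z_n(t_n^+)\to z(t_0),\qquad \eta_n(t_n^\pm)\to0 .
\end{equation}
For $t_0=0$ we take $t_n^-=0$. Apart from this, the times may be chosen to approach $t_0$ as slowly as we wish.

\subsection{Impacts}

The next lemma holds for every $\beta$. The scale $r_n$ will equal $1$ until Section~\ref{sec6}.

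\begin{lemma}\label{lemimp}
Consider compliant solutions $z_n$, times $t_n$ and bounded numbers $r_n>0$. Suppose that the states $z_n(t_n)$ are bounded, $\theta_n(t_n)\to\theta$ and $(v_n,w_n)(t_n)/r_n\to(v^-,w^-)$. Put $I_n(t)=r_n^{-1}\int_{t_n}^tN_n$.
\begin{itemize}
\item[(i)] If $(t_n'-t_n)/r_n\to0$ and $I_n(t_n')$ is bounded, then $(v_n,w_n)/r_n-(\bar v,\bar w)(I_n)\to0$ uniformly on $[t_n,t_n']$.
\item[(ii)] Suppose that $\eps_n/r_n\to0$, $y_n(t_n)\le0$ and $\eta_n(t_n)/r_n\to\zeta_0$, where $w^-\le0$ and $(\zeta_0,w^-)\ne(0,0)$. Then the first zero of $y_n$ after $t_n$ occurs at a time $t_n+O(\eps_n)$. Up to that time $I_n$ is bounded, and at that time $(v_n,w_n)/r_n$ tends to the exit velocity of \eqref{imp}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $d=v_n/r_n-\bar v(I_n)$. Monotonicity of $\Sign$ gives $(f_n-g(I_n)N_n)\,d\le0$. Since $\theta_n\to\theta$ uniformly, it follows that $\frac{d}{dt}|d|\le(K+o(1)N_n)/r_n$. So $d\to0$. With $B/A$ frozen at $\theta$, the derivative of $w_n-(B/A)v_n$ is $O(1)+(p_0+o(1))N_n$, while that of $\bar w-(B/A)\bar v$ with respect to $I$ is $p_0$. This gives the claim for $w_n$.

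(ii) Put $\zeta_n=-y_n/(\eps_nr_n)$ and use the time $(t-t_n)/\eps_n$. While $\zeta_n>0$ we have $\zeta_n'=-w_n/r_n$ and $I_n'=\max\{\zeta_n-\delta w_n/r_n,0\}$. Also $|w_n|/r_n\le K(1+I_n)$ on bounded intervals of this time. So $(\zeta_n,I_n)$ is bounded there, and by (i) it converges in $C^1$ to the solution of \eqref{imp}. That solution has $\zeta>0$ until its transversal exit, and $\zeta'(0)>0$ if $\zeta_0=0$.
\end{proof}

\begin{proposition}\label{propjump}
Let $z$ be a limit motion and suppose that $y(t_0)=0$.
\begin{itemize}
\item[(a)] If $w(t_0-)>0$, or if $z(t_0-)$ is a regular contact state, then $z$ is continuous at $t_0$.
\item[(b)] If $t_0$ is a collision, or if $t_0=0$ and $z_0$ is inconsistent, then $z$ jumps according to (R2).
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemimp}(i) on $[t_n^-,t_n^+]$ with $r_n=1$, and integrate the first inequality in \eqref{diss}. By \eqref{tpm} we obtain
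\begin{equation}\label{Gineq}
G(I_n(t))+\tfrac12\eta_n(t)^2\le o(1)\qquad\text{uniformly on }[t_n^-,t_n^+].
\end{equation}

(a) Here $G(I)>0$ for all small $I>0$. As $I_n$ is continuous and starts from zero, \eqref{Gineq} forces $I_n(t_n^+)\to0$.

(b) Before a collision, $z_n$ is in free flight until it meets $y=0$ at a time $t_0+o(1)$, in the state $z(t_0-)+o(1)$. (If $t_0=0$ it may already start in $y\le0$.) Lemma~\ref{lemimp}(ii) applies from there with $\zeta_0=0$. Since $w^+>0$, the exit is followed by a free flight whose duration is bounded below. This gives (R2).

Now let $z_0$ be inconsistent, with $v>0$. If $z$ were continuous at $0$, then \eqref{meas} would give $dw\le b\,dt$ and hence $y<0$. So $I_n(t_n^+)$ has a positive limit. Take $\iota>0$ smaller than this limit and than $I_1$, and consider the first time at which $I_n=\iota$. At that time $y_n\le0$ and $w_n\to p_+\iota<0$. Moreover $\eta_n^2\le|p_+|\iota^2+o(1)$ by \eqref{Gineq}. Lemma~\ref{lemimp}(ii), applied along a subsequence, shows that $(v,w)(0)$ is the exit velocity of the orbit of \eqref{imp} through a point $(\zeta,\iota)$ with $0\le\zeta\le K\iota$. The stable line of \eqref{saddle} meets the closed positive quadrant only at the origin. As $\iota\to0$ these orbits therefore tend to the unstable manifold, and $(v,w)(0)=\mathcal R_\theta(v_0,0)$.
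\end{proof}

\subsection{Continuation from a regular contact state}

Consider a regular contact state with coordinates $\theta_0\le\pi/2$, $\phi_0$, $v_0$. We distinguish two cases.
\begin{itemize}
\item[I.] Either $v_0\ne0$, or $v_0=0$ and at $\theta_0$ we have $B=0$ or $q_+\ge0$.
\item[II.] $v_0=0$, and at $\theta_0$ we have $q_+<0<B$.
\end{itemize}
In Case I, all contact states nearby are regular: when $v_0=0$, \eqref{ident} gives $p_\pm\ge p_0$ at $\theta_0$. In Case II the nearby contact states with $v\le0$ are regular. Case II is where reverse chatter could arise.

\begin{lemma}\label{lemrest}
There is a $\rho<1$ such that every collision from a state sufficiently near the given one satisfies $w^+\le\rho|w^-|$, provided in Case II that $v^-\le0$.
\end{lemma}

\begin{proof}
Along \eqref{imp}, while $\zeta\ge0$, the function $\zeta^2/2+G(I)$ does not increase. At first it decreases strictly, at the rate $\delta\bar w^2$. Hence $G(I)\le0$ throughout and $G(I^+)<0$. If $\bar w$ is concave on $[0,I^+]$, then $G(I^+)\ge I^+(w^-+w^+)/2$, and so $w^+<|w^-|$.

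By homogeneity, $w^+/|w^-|$ is a continuous function of $\theta$ and $v^-/|w^-|$. If $|v^-/w^-|$ is large, the first slope $p$ of $\bar w$ is bounded below in the cases considered. The inequality $G\le0$ then keeps $I\le2|w^-|/p$, so the impact ends on the first piece. In this range $w^+/|w^-|$ is a continuous function of $p$ alone, and it is less than one. This settles the case $v_0\ne0$.

It remains to treat a compact range of $v^-/|w^-|$ when $v_0=0$. By continuity it suffices to check that $\bar w$ is concave at $\theta=\theta_0$. For $v^-\le0$ this holds because $p_-\ge p_0$ and $p_-\ge p_+$. For $v^->0$ we are in Case I, where $\bar w$ is linear.
\end{proof}

\begin{proposition}\label{propreg}
Suppose that $z(t_0)$ is a regular contact state. Then on some interval $(t_0,t_0+T)$ the limit motion is continuous, meets no paradoxical state, and obeys (R3). Two limit motions with the same value $z(t_0)$ agree on such an interval. If $v(t_0)\ne0$, this holds for every $\beta$.
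\end{proposition}

\begin{proof}
We shift $t_0$ to $0$, assume $\theta_0\le\pi/2$, and measure $\Lambda$ from its value $\Lambda(0)$. By \eqref{osc} and \eqref{tpm}, $z_n$ stays as close to $z(0)$ as we wish on $[t_n^+,T]$ if $T$ is small and $n$ is large.

\emph{Step 1: the contact force pushes the tip upwards.} We claim that on $[t_n^+,T]$
\begin{equation}\label{coer}
\dot w_n=b_n+\hat p_nN_n+h_n,\qquad k\le\hat p_n\le K,\qquad \textstyle\int|h_n|\,dt\to0 .
\end{equation}
In Case I this follows from \eqref{coul}, with $h_n=0$. In Case II we have $a\le0$, because $\beta=0$ and $\theta<\pi/2$. So $\dot v_n\le-kN_n$ wherever $v_n>0$. Consequently $v_n\le o(1)$, and the integral of $N_n$ over $\{v_n>0\}$ is $o(1)$. We absorb the contribution of this set into $h_n$. On $\{v_n<0\}$ we take $\hat p_n=p_-$. Almost everywhere on $\{v_n=0\}$ we have $f_n=-(a+BN_n)/A\ge-BN_n/A$, and thus $p_0N_n\le CN_n+Bf_n\le p_-N_n$. This proves \eqref{coer}. It also shows that $v\le0$ on $[0,T]$ in Case II. In both cases, all contact states that $z$ meets in $(0,T)$ are therefore regular.

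\emph{Step 2: the impulse is controlled by $b$.} Put $J_n=\int\hat p_nN_n$, where all integrals run from $t_n^+$ to $t$. Then $w_n=J_n+\int b_n+o(1)$. By \eqref{diss} and \eqref{tpm}, $\int N_nw_n\le o(1)$. Since $N_n\,dt=dJ_n/\hat p_n$, this gives
\[
kJ_n^2\le K\Bigl(\int|b_n|+o(1)\Bigr)J_n+o(1).
\]
In the limit we obtain
\begin{equation}\label{Lam}
\Lambda(t)+|w(t)|\le K\int_0^t|b|,\qquad dw\ge b\,dt+k\,d\Lambda .
\end{equation}
Along free flight from $z(0)$ the function $b$ would equal $b_0(t)=-1+\phi_0^2\sin(\theta_0+\phi_0t)$. We have $b_0(t)=\kappa t^j(1+O(t))$ with $\kappa\ne0$ and $j\in\{0,1,2\}$. Since $|\phi-\phi_0|\le K\Lambda$, we also have $|b-b_0|\le K\Lambda$. Gronwall's inequality and \eqref{Lam} now give
\begin{equation}\label{basym}
\Lambda+|w|=O(t^{j+1}),\qquad b=\kappa t^j(1+O(t)).
\end{equation}
If $\kappa>0$, then $dw\ge b\,dt$ shows that $y>0$ on $(0,T)$. The motion is the free flight from $z(0)$, and we are done. From now on let $\kappa<0$.

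\emph{Step 3: there is no reverse chatter.} Suppose that a flight, that is, a component of $\{y>0\}$, begins at a time $s_0\in[0,T)$. As $b<0$, this requires $w(s_0)>0$, and so $s_0>0$. We have $w(s_0-)\le0$ because $y\ge0$, and $w(s_0-)\neq0$ by Proposition~\ref{propjump}(a). Thus $s_0$ is a collision, and it ends an earlier flight $(s_1,s_0)$. Repeating the argument, we obtain infinitely many collisions $s_0>s_1>s_2>\dots>0$.

Let $y_i$ be the greatest height in the flight $(s_{i+1},s_i)$. We integrate $w\,dw=b\,dy$ over the ascent and over the descent. By \eqref{basym},
\[
w(s_{i+1})^2\ge2|\kappa|(1-KT)\,s_{i+1}^j\,y_i,\qquad w(s_i-)^2\le2|\kappa|(1+KT)\,s_i^j\,y_i .
\]
By Lemma~\ref{lemrest}, the numbers $e_i=w(s_i-)^2/s_i^j$ therefore satisfy $e_i\le(1+K'T)\rho^2e_{i+1}$. For small $T$ this gives $e_i\to\infty$, which contradicts \eqref{basym}. Hence $y\equiv w\equiv0$ on $[0,T)$.

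\emph{Step 4: the motion on the surface is unique.} By \eqref{Lam}, $\Lambda$ is now Lipschitz, so $z_n\to z$ locally uniformly on $(0,T)$. The weak limits $N$, $f$ of the forces are bounded functions and satisfy \eqref{eom} and \eqref{coul}. We eliminate $N$ by means of $b+CN+Bf=0$ and obtain
\[
\dot v=a-Bb/C+(1+\alpha)f/C .
\]
Coulomb's law becomes $f\le-\mu b/p_-$, with equality if $v<0$. When $p_+>0$ it also gives $f\ge\mu b/p_+$, with equality if $v>0$. Positive values of $v$ occur only in Case I, and then $p_+$ is bounded below. For two such motions $z$, $\tilde z$ it follows that $(f-\tilde f)(v-\tilde v)\le K|z-\tilde z|^2$. We use $(\theta,L,v)$ as coordinates. The equations for $\theta$ and $L$ do not contain the forces, so Gronwall's inequality gives $z=\tilde z$.

The assumption $\beta=0$ was used only in Case II and in the mirror symmetry, and the latter is not needed for the argument when $v_0\neq0$.
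\end{proof}

\subsection{Passage through $P$}

A phase of rigid slip in the limit may conceal small bounces of $z_n$. The following lemma says that they die out. It holds for every $\beta$.

\begin{lemma}\label{lemrelax}
Suppose that a limit motion is in rigid slip on $[t_a,t_b]$, with force $N=-b/p_+$. Then on compact subsets of $(t_a,t_b)$ the solution $z_n$ is exponentially close to the attracting slow manifold of \eqref{eom}, and uniformly
\[
\eps_n^{-2}y_n\to-N,\qquad \eps_n^{-1}w_n\to0,\qquad N_n\to N,\qquad \dot N_n\to\dot N,\qquad \dot w_n=O(\eps_n^2).
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{proposition}\label{propjam}
If a limit motion has a jam at time $t_0$, then it obeys (R4) at that time.
\end{proposition}

\begin{proof}
Take $v(t_0-)>0$. By Proposition~\ref{propGB} we have $m(\theta_1)>0$, and hence $\partial_\theta p_+(\theta_1)<0$. Fix $T>0$ so small that $z$ is in rigid slip with $\phi>\phi_1/2$ on $[t_0-T,t_0)$, and that for large $n$
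\[
m\ge k,\qquad c_+\ge k,\qquad \partial_\theta p_+<0
\]
at $\theta_n(t)$ whenever $|t-t_0|\le T$. Let $s_n$ be the first zero of $v_n$ after $t_0-T$, or $t_0+T$ if that is earlier. Then $\liminf s_n\ge t_0$. On $[t_0-T,s_n]$ the function $\phi_n$ does not decrease, so $\phi_1/2\le\phi_n\le K$. We will show that $s_n\to t_0$.

We drop the index $n$ for the moment. While $v>0$, $y<0$ and $N>0$, the equations are smooth. Put $h=-\dot w=-(b+p_+N)$. With $F$ as in \eqref{F}, differentiation of this identity and of \eqref{law} gives
\[
\dot h=F-p_+\dot N,\qquad \eps^2\ddot N=h+\delta\eps\dot h .
\]
Consider
\[
Q=F\dot N-\tfrac12p_+\dot N^2-\frac{h^2}{2\eps^2}.
\]
(Quadratic forms of this kind are classical in the oscillation theory of third order linear equations \cite{Gr}.) We compute
\begin{equation}\label{Qdot}
\dot Q=\dot F\dot N-\tfrac12\dot p_+\dot N^2+\dot h\,(\ddot N-\eps^{-2}h)
=\dot F\dot N-\tfrac12\dot p_+\dot N^2+\frac{\delta}{\eps}\,\dot h^2 .
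\end{equation}
Here $\dot p_+=\phi\,\partial_\theta p_+<0$. Using $\dot\phi=c_+N$ we also find
\[
\dot F=\phi m\dot N+c_+mN^2+O(1+N).
\]
So there is an $N_*$, independent of $\eps$, such that $N\ge N_*$ implies $F>0$ and $\dot F\ge\phi m\dot N$. It follows that $\dot Q\ge0$ whenever $N\ge N_*$ and $\dot N\ge0$. On the other hand, $Q>0$ implies $\dot N\ne0$. Finally, $y$ cannot return to zero while $-y-\delta\eps\dot y$ stays bounded below by a positive number. The conditions
\begin{equation}\label{cone}
y<0,\qquad N>N_*,\qquad \dot N>0,\qquad Q>0
\end{equation}
are therefore preserved up to the time $s_n$.

We restore the index. Choose $t\in(t_0-T,t_0)$ at which the force of the rigid slip satisfies $N(t)>N_*+1$. By Lemma~\ref{lemrelax} and \eqref{F}, at this time $\dot N_n\to F/p_+>0$ and $Q_n\to F^2/(2p_+)>0$. Thus \eqref{cone} holds for large $n$, and $N_n\ge N(t)-1$ on $[t,s_n]$. This gives
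\[
(s_n-t_0)\,(N(t)-1)\le\Lambda_n(t_0+T)\le K .
\]
Since $N(t)\to\infty$ as $t\uparrow t_0$, we conclude that $s_n\to t_0$. In particular $v_n(s_n)=0$.

Choose the times in \eqref{tpm} so that $t_n^-<s_n<t_n^+$. At $P$ the path of Section~\ref{secimp} has $\bar w=0$ on $[0,I_1]$ and $\bar w>0$ beyond $I_1$. Lemma~\ref{lemimp}(i) and $v_n(s_n)=0$ give $I_n(t_n^+)\ge I_1-o(1)$, while \eqref{Gineq} gives $I_n(t_n^+)\le I_1+o(1)$. Hence $v(t_0)=w(t_0)=0$, and continuity of $L$ gives the jump of $\phi$. The new state is regular and has $b>0$, so the tip lifts off by Proposition~\ref{propreg}.
\end{proof}

\subsection{Combining the results to prove Theorem~\ref{thm1}}

Let $z$ be a limit motion. Call $t_0>0$ \emph{critical} if $z(t_0-)$ is paradoxical and $t_0$ is not a jam. This depends only on the restriction of $z$ to $[0,t_0)$. Let $T_*$ be the infimum of the times that are critical or at which $\theta\in\{0,\pi\}$.

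Suppose that $t_0\ge0$ is not such a time. Propositions~\ref{propjump} and~\ref{propjam} then determine $z(t_0)$ from the past. The state $z(t_0)$ has $y>0$, or has $y=0<w$, or is a regular contact state. By (R1) or Proposition~\ref{propreg}, it determines the motion on a further interval, and this interval contains no critical time. It follows that $T_*>0$, and that the infimum is attained if it is finite.

Let $\tilde z$ be a second limit motion with the same $z_0$, and let $[0,t_0)$ be the largest interval on which $z=\tilde z$. Then $z(t_0-)=\tilde z(t_0-)$, even if infinitely many events accumulate at $t_0$. By the preceding paragraph, $t_0<T_*$ is impossible. So all limit motions agree on $[0,T_*)$. Every sequence of compliant solutions starting at $z_0$ has a subsequence converging to a limit motion. Hence the whole family converges, and (R1)--(R4) hold.

It remains to describe a critical time $t_0=T_*$. We may assume that $v(t_0-)>0$ and $\theta(t_0)\in[\theta_1,\theta_2]$. On a short interval $\mathcal J=(t_0-T,t_0)$ we have $v>0$, $c_+>0$ and \eqref{meas}. There is no jam in $\mathcal J$, as it would make $v=0$. So every contact state $z(t-)$ with $t\in\mathcal J$ is regular.

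Since $p_+\le K(t_0-t)$ on $\mathcal J$ and $\Lambda(t_0-)-\Lambda(t)\to0$, equation \eqref{meas} gives
\[
-w(t)\le\bigl(b(t_0-)+o(1)\bigr)(t_0-t)\qquad\text{as }t\uparrow t_0 .
\]
If $b(t_0-)<0$, this would make $y$ negative before $t_0$. Thus $b(t_0-)\ge0$, and in particular $\phi(t_0-)\neq0$. If $y>0$ just before $t_0$, we have (C1).

Otherwise zeros of $y$ accumulate at $t_0$. Then $b$ cannot be positive throughout a left neighborhood of $t_0$: the tip would take off from one of these zeros, and $y$ would increase up to the time $t_0$. By \eqref{meas},
\[
db=\phi^3\cos\theta\,dt+2\phi\,c_+\sin\theta\,d\Lambda,
\]
which has the sign of $\phi$. We conclude that $b(t_0-)=0$, that $\phi>0$, and that $b<0$ just before $t_0$.

Suppose that $\theta(t_0)>\theta_1$. Then $p_+<0$ just before $t_0$. A zero of $y$ there cannot be a regular contact state. It cannot be a collision either, since a collision with $p_+<0<v$ ends with $v=0$. So $\theta(t_0)=\theta_1$, and the motion arrives at $P$. If collisions accumulate at $t_0$, we have (C2). If they do not, no flight can begin just before $t_0$, because $b<0$. The rod then arrives by rigid slip, and as $t_0$ is not a jam we have (C3). \qed

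\section{Proof of Theorem~\ref{thm2}}\label{sec5}

We first show that a rod which falls in the direction of motion of its center of mass continues to do so.

\begin{lemma}\label{lemfall}
Let $\beta=0$. The set $\Omega_+=\{\pi/2<\theta<\pi,\ \phi>0,\ U>0\}$ and its mirror image $\Omega_-$ are forward invariant for limit motions, until the rod becomes horizontal.
\end{lemma}

\begin{proof}
For a compliant solution put $M=\min\{\phi,\,U/\sin\theta\}$. We show that $\dot M\ge0$ almost everywhere in $\Omega_+$. Where $v>0$ we have $M=\phi$ and $\dot\phi=c_+N\ge0$. Where $v<0$ we have $M=U/\sin\theta$, with $\dot U=\mu N\ge0$ and $\sin\theta$ decreasing. Almost everywhere on $\{v=0\}$ we have $f=-(a+BN)/A$, and so
\[
\dot M=\dot\phi=-\alpha A^{-1}(N+\phi^2\sin\theta)\cos\theta\ge0 .
\]
The positive lower bound on $M$ passes to the limit by \eqref{tpm}.
\end{proof}

\emph{Proof of (i).} Call the largest interval $[0,t_1)\subset[0,T_*)$ on which $y\equiv0$ the \emph{first phase}. By (R3) and (R4), $z$ is continuous and $b\le0$ in this phase. Moreover $b<0$, and hence $N>0$, just after each of its times.

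During the first phase, up to and including the first time at which $\theta=\pi/2$, we have
\begin{equation}\label{star}
\phi>0\quad\Longrightarrow\quad U>0 .
\end{equation}
The same holds for $z(t_1-)$ if the vertical has not been reached earlier. To see this, suppose that $\phi>0\ge U$ at a time $t$, so that $v<0$. Let $t'$ be the last earlier time with $v=0$. As $\dot U=\mu N$ on $(t',t)$, we have $U(t')<0$ and therefore $\phi(t')<0$. So $z(t')\in\Omega_-$, which contradicts $\phi(t)>0$.

Suppose that the first phase reaches $\theta=\pi/2$. Times with $\phi>0$ accumulate from the left at the first such instant, so at that instant $\phi\ge0$ and $U\ge0$. If $\phi>0$, the motion enters $\Omega_+$ by \eqref{star}. If $\phi=0$, then $v=U\ge0$. Here $v>0$ is impossible, since $\dot\phi=c_+N>0$ would make $\phi$ negative just before. So in this case the rod is upright and at rest, and it remains so.

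Suppose instead that the first phase ends in lift-off at an angle $\theta(t_1)<\pi/2$. Either there is a jam, or $b=0$ and $\phi>0$ by (R3). In both cases $\phi>0$ and $U>0$ at take-off. In the ensuing flight $b>0$ until $\theta=\pi-\theta(t_1)$, and $b$ decreases after that. The rod thus enters $\Omega_+$ before it can land.

We conclude that all collisions, and all flights except possibly the first, take place in $\Omega_+$. In $\Omega_+$ we have $\phi\cos\theta<0$, so $b$ decreases during flight. Therefore, if $b\ge0$ at the end of any flight, then $\ddot y=b\ge0$ throughout that flight. This is impossible for a positive function that vanishes at both ends, and (C1) is excluded. At $P$ and at its mirror image, $\phi\cos\theta>0$. This excludes (C2). It also shows that (C3) or a jam can occur only at $P$ itself, at the end of the first phase.

Suppose that the first phase arrives at $P$ with $v>0$, and that $v$ vanished at some earlier time. Let $t'$ be the last such time. The slip after $t'$ has $p_+>0$, so $\theta(t')\le\theta_1$. As $b(t')\le0$,
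\[
U(t')=\phi(t')\sin\theta(t')\le\sqrt{\sin\theta_1}.
\]
After $t'$ we have $\dot U=-\mu N\le0$. On arrival, $v=U-\sqrt{\sin\theta_1}\le0$, which is a contradiction. Hence $P$ can be reached with $v>0$ only by the initial arc of rigid slip, and (C3) occurs only for a canard state.

\medskip
\emph{Proof of (ii).} Let the slip from $z_0$ reach $P$ at time $t_*$ with $v=v_*>0$. Perturb $\phi(0)$ slightly to either side of $\gamma^s$. By Proposition~\ref{propGB}, the perturbed motion follows $\gamma^s$ into a small neighborhood of $P$, where it jams on one side and lifts off on the other. Near $P$ we have $dt=d\theta/\phi$ and $dv=a\,dt+(q_+/c_+)\,d\phi$, with $\theta$ and $\phi$ increasing. As the perturbation tends to zero, the event therefore takes place at a time $t_*+o(1)$, with incoming velocity $v_*+o(1)$. The flight that follows starts with $v=0$ on one side and with $v=v_*+o(1)$ on the other. We apply (i) to each perturbed state and choose diagonal sequences. This gives two limit motions from $z_0$, with $v(t_*)=0$ and $v(t_*)=v_*$ respectively. \qed

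\section{Proof of Theorem~\ref{thm3}}\label{sec6}

A \emph{launch} is a time at which $y=0<w$, and its \emph{speed} is the value of $w$. We will show that a transition from slip to stick produces a launch with speed of order $\eps$, and that the speeds then grow geometrically.

\subsection{Growing bounces}

At $\theta=\theta_1$, consider the incoming velocity $(v^-,-1)$ with $v^-\in[\beta,3\beta]$. Then $\bar w=-1$ on $[0,I_1]$. Beyond $I_1$ we have $\bar v=0$, and $\bar w$ has slope $p_0$. For $\delta=0$ the function $\zeta^2/2+G(I)$ is conserved by \eqref{imp}. So $G(I^+)=0$, which gives
\[
w^+=\sqrt{1+2p_0I_1}>1 .
\]
By continuity there are $\delta_0>0$ and $1<\lambda_1<\lambda_2$ such that for $\delta<\delta_0$
\begin{equation}\label{gain}
\mathcal R_{\theta_1}(v^-,-1)=(0,w^+),\qquad \lambda_1<w^+<\lambda_2\qquad\text{for all }v^-\in[\beta,3\beta].
\end{equation}
Fix such a $\delta>0$. Given $M$, call a launch of a compliant solution \emph{good} if
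\[
M\eps\le w\le M^{-1},\qquad |v|\le\beta w,\qquad |\theta-\theta_1|+|\phi|\le M^{-1}.
\]

\begin{lemma}\label{lemgrow}
There are $M$ and $K$ such that the following holds. After a good launch with speed $w$, the next two zeros of $y$ are transversal. The second is a launch whose velocity $(v',w')$ satisfies $\lambda_1w\le w'\le\lambda_2w$ and $|v'|\le\beta w'$. Up to that launch, the elapsed time and the changes in $\theta$ and $\phi$ are at most $Kw$.
\end{lemma}

\begin{proof}
It suffices to consider a sequence of good launches with $M\to\infty$ along which $v/w$ converges. During the flight $a\to\beta$ and $b\to-1$. So the flight lasts a time $(2+o(1))w$, and the landing velocity divided by $w$ tends to some $(v^-,-1)$ with $v^-\in[\beta,3\beta]$. Now apply Lemma~\ref{lemimp}(ii) with $r_n=w$, and use \eqref{gain}.
\end{proof}

\subsection{The first launch}

Take $\theta_0<\theta_1$ close to $\theta_1$, so that $N_0=1/p_+(\theta_0)$ is large. Consider the rigid slip that arrives at $(\theta,\phi,v)=(\theta_0,0,0)$. On arrival $\dot v=\beta+q_+N_0<0$. Let $z^0$ be its state a short time earlier, which has $v>0$.

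For any sequence of compliant solutions starting at $z^0$, the limit motion begins with this rigid slip, by Proposition~\ref{propreg}. By Lemma~\ref{lemrelax}, the solutions approach the attracting slow manifold, and they follow it until $v$ first vanishes. This zero of $v$ is transversal, and at it
\begin{equation}\label{stick}
(\theta,\ \phi,\ \eps^{-2}y,\ \eps^{-1}w)\to(\theta_0,\,0,\,-N_0,\,0).
\end{equation}
Since this holds for every sequence, \eqref{stick} holds to any prescribed accuracy for all small $\eps$ and all initial states in a neighborhood $\mathcal U$ of $z^0$ in $\{y\ge0\}$.

Let $(0,w_*)$ be the exit velocity of \eqref{imp} at $\theta_1$ for $\zeta_0=1$ and $v^-=w^-=0$. We apply Lemma~\ref{lemimp}(ii) with $r_n=\eps N_0$, along sequences in which $\theta_0\to\theta_1$, $\eps N_0\to0$ and the error in \eqref{stick} tends to zero. It shows that we can fix first $\theta_0$, and then $\mathcal U$ and $\eps_0$, so that the following holds for $z_0\in\mathcal U$ and $\eps<\eps_0$. The first zero of $y$ after the first zero of $v$ is a good launch, with $|\theta-\theta_1|+|\phi|\le(2M)^{-1}$, and its speed satisfies
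\[
\tfrac12w_*N_0\,\eps\le w_1(\eps)\le2w_*N_0\,\eps .
\]

Let $w_2(\eps),w_3(\eps),\dots$ be the speeds of the following launches. A geometrically growing sequence of numbers not exceeding $r$ has sum $O(r)$. So for a sufficiently small $r>0$, Lemma~\ref{lemgrow} applies inductively for as long as $w_i\le r$, and it gives
\begin{equation}\label{geo}
\lambda_1w_i\le w_{i+1}\le\lambda_2w_i .
\end{equation}
All these launches occur within a bounded time, during which $\theta$ stays near $\theta_1$, $\phi$ stays small and $b<0$.

\subsection{Combining the results to prove Theorem~\ref{thm3}}

Fix $z_0\in\mathcal U$. While $b<0$, the compliant solution from $z_0$ is unique. To see this, use the coordinates $(\theta,L,y,w-Bv/A,v)$, in which $f$ enters only the equation for $v$. Two solutions satisfy
\[
(Af-\tilde A\tilde f)(v-\tilde v)\le\mu\,|AN-\tilde A\tilde N|\,|v-\tilde v| .
\]
The force $N$ is a Lipschitz function of the state on each side of $y=0$, so Gronwall's inequality applies there. From $y=0$, every solution moves to the side given by the sign of $w$, and to $y<0$ if $w=0$. This proves uniqueness. By compactness, the solution then depends continuously on $\eps$. The zeros of $v$ and $y$ used above are transversal, so the speeds $w_i(\eps)$ are continuous in $\eps$ too.

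For $u\in(0,r)$ let $\nu(\eps)$ be the first index $i$ with $w_i(\eps)\ge u$. By \eqref{geo}, $\nu(\eps)$ is finite and tends to infinity as $\eps\to0$. It is locally constant at every $\eps$ for which $w_{\nu(\eps)}(\eps)\ne u$. So there is a sequence $\eps_n\to0$ for which the solution has a launch with speed exactly $u$. The flight after this launch has a duration bounded below. A subsequence therefore converges to a limit motion that has a launch with speed $u$.

The launches of one limit motion begin disjoint flights, so there are only countably many of them. As $u\in(0,r)$ was arbitrary, there are uncountably many limit motions. \qed

\section{Discussion and Conclusions}\label{sec7}

For a rod pushed along a level surface, vanishing compliance removes Painlev\'e's paradoxes from the whole motion. The limit exists, is unique and follows four explicit rules, with the sole exception of the canard studied in \cite{KH}. That orbit therefore has a global meaning: among these initial states, it is exactly where determinism fails. Rule (R4) confirms for the rod the impact predicted in \cite{NVC}. It also shows that this impact always stops the tip, produces no rebound and does not depend on the damping. The damping enters the rigid motion only through $\mathcal R_\theta$.

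The positive result rests on the inequality $aB\le0$, which holds at every state when $\beta=0$. It prevents a sticking tip from drifting in the direction in which a collision converts tangential into normal speed. Any slope destroys this inequality for a slowly turning rod, and Theorem~\ref{thm3} shows that the conclusion can then fail as well. So no theorem of this kind can hold for all planar mechanisms with one frictional contact, in agreement with \cite{NDC}.

Some questions remain. For initial states outside the class of Theorem~\ref{thm2}, each of (C1)--(C3) requires an exact coincidence, but we have not proved that the states leading to them form a set of measure zero. The difficulty is that sustained contact collapses open sets of states onto curves. We have treated only the linear contact law \eqref{law}, and positive damping is essential in Lemmas~\ref{lemrest} and~\ref{lemrelax}. Finally, the corresponding global question for the three-dimensional rod of \cite{CHK} is open.

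\begin{thebibliography}{99}\small
\bibitem{B} P. Ballard. The dynamics of discrete mechanical systems with perfect unilateral constraints. \emph{Arch. Ration. Mech. Anal.} 154:199--274, 2000.
\bibitem{BB} P. Ballard and S. Basseville. Existence and uniqueness for dynamical unilateral contact with Coulomb friction: a model problem. \emph{ESAIM: M2AN} 39:59--77, 2005.
\bibitem{BC} P. Ballard and A. Charles. An overview of the formulation, existence and uniqueness issues for the initial value problem raised by the dynamics of discrete systems with unilateral contact and dry friction. \emph{C. R. M\'ecanique} 346:222--236, 2018.
\bibitem{CV} A. R. Champneys and P. L. V\'arkonyi. The Painlev\'e paradox in contact mechanics. \emph{IMA J. Appl. Math.} 81:538--588, 2016.
\bibitem{CB} A. Charles and P. Ballard. Existence and uniqueness of solutions to dynamical unilateral contact problems with Coulomb friction: the case of a collection of points. \emph{ESAIM: M2AN} 48:1--25, 2014.
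\bibitem{CHK} N. Cheesman, S. J. Hogan and K. Uldall Kristiansen. The Painlev\'e paradox in three dimensions: resolution with regularization. \emph{Proc. R. Soc. A} 479, 2023.
\bibitem{DY} P. E. Dupont and S. P. Yamajako. Stability of frictional contact in constrained rigid-body dynamics. \emph{IEEE Trans. Robot. Autom.} 13:230--236, 1997.
\bibitem{Fe} N. Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations} 31:53--98, 1979.
\bibitem{Fi} A. F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.
\bibitem{GB} F. G\'enot and B. Brogliato. New results on Painlev\'e paradoxes. \emph{Eur. J. Mech. A/Solids} 18:653--677, 1999.
\bibitem{Gr} M. Gregu\v{s}. \emph{Third Order Linear Differential Equations}. Reidel, 1987.
\bibitem{HK} S. J. Hogan and K. Uldall Kristiansen. On the regularization of impact without collision: the Painlev\'e paradox and compliance. \emph{Proc. R. Soc. A} 473:20160773, 2017.
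\bibitem{K} J. B. Keller. Impact with friction. \emph{J. Appl. Mech.} 53:1--4, 1986.
\bibitem{KH} K. Uldall Kristiansen and S. J. Hogan. Le canard de Painlev\'e. \emph{SIAM J. Appl. Dyn. Syst.} 17, 2018. arXiv:1703.07665.
\bibitem{L} L. Lecornu. Sur le frottement de glissement. \emph{C. R. Acad. Sci. Paris} 140:635--637, 1905.
\bibitem{NDC} A. Nordmark, H. Dankowicz and A. R. Champneys. Friction-induced reverse chatter in rigid-body mechanisms with impacts. \emph{IMA J. Appl. Math.} 76:85--119, 2011.
\bibitem{NVC} A. Nordmark, P. L. V\'arkonyi and A. R. Champneys. Dynamics beyond dynamic jam; unfolding the Painlev\'e paradox singularity. \emph{SIAM J. Appl. Dyn. Syst.} 17, 2018. arXiv:1707.08343.
\bibitem{P1} P. Painlev\'e. Sur les lois du frottement de glissement. \emph{C. R. Acad. Sci. Paris} 121:112--115, 1895.
\bibitem{P2} P. Painlev\'e. Sur les lois du frottement de glissement. \emph{C. R. Acad. Sci. Paris} 141:401--405 and 546--552, 1905.
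\bibitem{R} E. J. Routh. \emph{The Elementary Part of a Treatise on the Dynamics of a System of Rigid Bodies}. Macmillan, 1905.
\bibitem{S} D. E. Stewart. Convergence of a time-stepping scheme for rigid-body dynamics and resolution of Painlev\'e's problem. \emph{Arch. Ration. Mech. Anal.} 145:215--260, 1998.
\bibitem{Z} Z. Zhao, C. Liu, B. Chen and B. Brogliato. Asymptotic analysis of Painlev\'e's paradox. \emph{Multibody Syst. Dyn.} 35:299--319, 2015.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lemrelax}}\label{app}

After increasing $t_a$ and decreasing $t_b$ slightly, we may assume that $\eta_n(t_a)\to0$ and that $z_n\to z$ uniformly on $[t_a,t_b]$. We drop the index $n$ and write $p=p_+$. On this interval $v>0$, $b\le-k$ and $p\ge k$. Put
\[
Y=\eps^{-2}y,\qquad V=\eps^{-1}w,\qquad Y_-=\max\{-Y,0\},
\]
and let a prime denote the derivative with respect to the fast time $t/\eps$. Then
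\begin{equation}\label{fast}
Y'=V,\qquad V'=b+pN,\qquad p'=O(\eps),\qquad b'=O(\eps(1+N)),
\end{equation}
where $N=\max\{-Y-\delta V,0\}$ for $Y<0$ and $N=0$ otherwise. The function
\[
H=\tfrac12V^2-bY+\tfrac12pY_-^2+\frac{b^2}{2p}
\]
is nonnegative and vanishes only at $(Y,V)=(b/p,0)$. We have $|Y|\le K(1+H)$ and $N+Y_-\le K(1+\sqrt H)$. Also $N|Y|=NY_-$. Therefore
\begin{equation}\label{Hdot}
H'=-pD+O(\eps(1+H)),\qquad D=V(Y_--N)\ge0 .
\end{equation}
Here $D>0$ whenever $Y<0$ and $V\ne0$. At the time $t_a$ we have $\eps^2H\to0$.

\medskip
\emph{Claim.} For every $r>0$ there are $K,k>0$ with the following property. Suppose that $H=R^2\ge r$ at some time in the first half of $[t_a,t_b]$, and that $\eps(1+R)\le k$. Then $H$ falls to $(1-k)R^2$ within a fast time $K(1+R)$.

\medskip
Suppose not. We take counterexamples with $K\to\infty$, $k\to0$ and $Kk\to0$. Over a fast time of length $K(1+R)$, equation \eqref{Hdot} then gives
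\[
H=R^2(1+o(1)),\qquad \int D=o(R^2).
\]
We will pass to the limit in \eqref{fast}. The discontinuity of $N$ on $\{Y=0,\ V<0\}$ does no harm, since a $C^1$ function $Y$ with $Y'=V$ visits this set only at isolated times.

If $R$ stays bounded along a subsequence, we obtain a solution of \eqref{fast} for all positive times, with constant $b<0<p$, constant $H>0$ and $D=0$. If it has $Y<0$ at some time, then $V$ vanishes near that time. The solution is then the equilibrium, which contradicts $H>0$. Otherwise $Y\ge0$ and $V'=b<0$ for all times, which is also impossible.

Now suppose that $R\to\infty$. Start from any time with $Y\le0$ in the first half of the interval of length $K(1+R)$, and divide $(Y,V)$ by $R$. A subsequence converges to a solution of \eqref{fast} with $b=0$, constant $p$, $V^2+pY_-^2=2$ and $D=0$. This solution cannot have $Y<0$, since there $V$ would vanish while $V'>0$. So it starts at $Y=0$ with $V=\sqrt2$. It follows that the original solution has $V>R$ at every such time, and so it enters $Y>0$ within a bounded fast time. But in $Y>0$ we have $V'=b$, which is bounded away from zero, and $|V|\le2R$. The solution therefore returns to $Y=0$ with $V\le0$ within a fast time $O(R)$. This contradiction proves the claim.

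We apply the claim repeatedly, starting at $t_a$. The values of $R$ decrease geometrically, so $H$ falls below $r$ within a fast time $O(1+\sqrt{H(t_a)})=o(1/\eps)$. Thus, at a time $t_a+o(1)$, the point $(Y,V)$ lies in any prescribed neighborhood of the critical manifold
\[
S_a=\{Y=b/p,\ V=0\}.
\]
Near $S_a$ the system for $(Y,V,\theta,\phi)$ is smooth. Its fast eigenvalues solve $\lambda^2+\delta p\lambda+p=0$, so $S_a$ is normally attracting. By Fenichel's theorem \cite{Fe}, a compact part of $S_a$ perturbs to a slow manifold that is the graph of a function of $(\theta,\phi,\eps)$ with any prescribed finite smoothness. This manifold attracts a neighborhood of $S_a$, independent of $\eps$, at a rate $e^{-kt/\eps}$. On it, $(\theta,\phi)$ obeys rigid slip up to $O(\eps)$, and $Y=b/p+O(\eps)$ together with its first three time derivatives. Since $V=\eps\dot Y$, $N=-Y-\delta\eps\dot Y$ and $\dot w=\eps^2\ddot Y$, the lemma follows. \qed

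\end{document}
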